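\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{On Bottleneck Hamiltonian Cycles in Higher-Order\\ Delaunay Graphs of Convex Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how large $k$ must be for the order-$k$ Delaunay graph of a
planar point set, defined with respect to a convex shape, to contain a
bottleneck Hamiltonian cycle. For triangles, Biniaz, Maheshwari, and Smid
showed that $k=7$ suffices and that $k=5$ does not, and they asked whether $7$
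can be lowered. Our first result answers their question: there is a set of $23$
points whose order-$6$ graph contains no bottleneck Hamiltonian cycle, so the
exact value is $7$. We also observe that the order-$1$ graph of a triangle may
have no Hamiltonian cycle at all. Our second result applies to every convex
shape: the order-$14$ Gabriel graph, and hence the order-$14$ Delaunay graph,
always contains a bottleneck Hamiltonian cycle. The best previous bounds for
Hamiltonicity were $24$ for arbitrary convex shapes and $15$ for centrally
symmetric ones.
\end{abstract}

\section*{Introduction}

Let $P$ be a finite set of points in the plane, let $C$ be a convex shape, and
let $k\ge 0$ be an integer. Two points of $P$ are adjacent in the
\emph{order-$k$ Delaunay graph} of $P$ with respect to $C$ if they lie on the
boundary of a scaled and translated copy of $C$ that has at most $k$ points of
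$P$ in its interior. If the copy is required to be as small as possible, we
obtain a subgraph called the \emph{order-$k$ Gabriel graph}. The size of a
smallest copy through two points serves as the length of the edge between them.
A \emph{bottleneck Hamiltonian cycle} of $P$ is a cycle through all of $P$ whose
longest edge is as short as possible.

The question of which of these graphs are Hamiltonian was first studied for the
disk. Dillencourt~\cite{dillencourt} showed that the ordinary Delaunay
triangulation need not be Hamiltonian. A result of Chang, Tang, and
Lee~\cite{chang} on relative neighborhood graphs implies that the order-$19$
Gabriel graph is. Abellanas et al.~\cite{abellanas} lowered the order to $15$
and conjectured that the order-$1$ Delaunay graph is already Hamiltonian.
Kaiser, Saumell, and Van Cleemput~\cite{kaiser} then lowered the order to $10$.
All three upper bounds are obtained by showing that the graph contains a
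bottleneck Hamiltonian cycle.

When $C$ is a triangle, the order-$0$ graph is the triangular-distance Delaunay
graph of Chew~\cite{chew}. Biniaz, Maheshwari, and Smid~\cite{bms} studied its
higher-order versions, denoted $k$-TD. They proved that $7$-TD always contains a
bottleneck Hamiltonian cycle, and they gave a set of $17$ points for which
$5$-TD does not. They asked whether some order $k<7$ always suffices, which
leaves the case $k=6$. More recently, Bose, Cano, Saumell, and
Silveira~\cite{bcss} considered arbitrary convex shapes. They proved that the
order-$24$ Gabriel graph is Hamiltonian for every $C$, and that order $15$
suffices if $C$ is centrally symmetric. They also obtained smaller bounds for
regular polygons with an even number of sides.

This paper makes two contributions. First, we settle the question of Biniaz et
al.\ by constructing a point set in which every bottleneck Hamiltonian cycle
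uses an edge that is missing from $6$-TD. Their bound of $7$ is therefore
optimal. We add a five-point example showing that $1$-TD need not be
Hamiltonian, so the analogue of the conjecture of Abellanas et al.\ is false for
triangles. Second, we prove that for every convex shape the order-$14$ Gabriel
graph contains a bottleneck Hamiltonian cycle. The proof uses the exchange
argument of~\cite{chang,abellanas,kaiser,bms,bcss}. The new ingredient is a
projection onto a parallel body of $C$, which preserves the relevant distances
whether or not $C$ is symmetric.

To compare with earlier work: for triangles, the smallest order that guarantees
a bottleneck Hamiltonian cycle was known to be $6$ or $7$, and it is now
determined. For general shapes the upper bound drops from $24$ to $14$, which is
also below the bound of $15$ that was known under the assumption of symmetry. We
do not claim that $14$ is optimal, and for the disk and the regular polygons
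treated in~\cite{bcss} the known specialized bounds remain smaller. We do not
settle the conjecture of Abellanas et al., nor whether $k$-TD is always
Hamiltonian for $2\le k\le 6$. Our first result shows that a positive answer to
the latter question cannot come from bottleneck cycles.

\section{Definitions and Background}
\label{background}

A \emph{convex shape} is a compact convex subset of the plane with non-empty
interior. A \emph{homothet} of a convex shape $C$ is a set $z+\lambda C$ with
$\lambda>0$, and $\lambda$ is its \emph{size}. The \emph{difference body}
$B=C+(-C)$ is a convex shape that is symmetric about the origin. We write
$\|\cdot\|$ for the norm with unit ball $B$. The \emph{length} of an edge $pq$
is $\|p-q\|$.

Two points $p,q$ lie in a common homothet of size $\lambda$ if and only if
$p-q\in\lambda B$. If one of them is interior to that homothet, then $p-q$ is
interior to $\lambda B$. This gives the following.

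\begin{observation}
\label{size}
A smallest homothet $D$ of $C$ containing two distinct points $p$ and $q$ has
size $\|p-q\|$ and has both points on its boundary. Every point $u$ interior to
$D$ satisfies $\|u-p\|<\|p-q\|$ and $\|u-q\|<\|p-q\|$.
\end{observation}

\begin{definition}
\label{graphs}
An edge $pq$ belongs to the order-$k$ Delaunay graph of $P$ if some homothet of
$C$ with $p$ and $q$ on its boundary has at most $k$ points of $P$ in its
interior. It belongs to the order-$k$ Gabriel graph if this holds for some
smallest homothet containing $p$ and $q$.
\end{definition}

We count interior points, as in~\cite{bms}. For Gabriel graphs this agrees with
counting all points other than $p$ and $q$, provided that no smallest homothet
through two points of $P$ has a third one on its boundary. Throughout,
$|P|\ge 3$.

A convex shape is \emph{strictly convex} if its boundary contains no segment,
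and \emph{smooth} if it has a unique supporting line at each boundary point. We
use three standard facts about planar convex shapes (see~\cite{schneider}).
\begin{enumerate}
\item[(F1)] For $t\ge0$,
$\area(K+tL)=\area(K)+2tV(K,L)+t^2\area(L)$. The \emph{mixed area} $V$ is
additive in each argument with respect to Minkowski sums, and it satisfies
$V(K,K)=\area(K)$ and $V(-K,-L)=V(K,L)$.
\item[(F2)] $\area(C+(-C))\ge 4\area(C)$, by the Brunn--Minkowski inequality.
\item[(F3)] Every convex shape is a limit, in the Hausdorff metric, of smooth
strictly convex shapes.
\end{enumerate}

\section{Bottleneck Hamiltonian Cycles for Triangles}
\label{triangles}

In this section $C$ is a triangle. A point set is in \emph{general position} if
no two of its points lie on a line parallel to a side of $C$. We prove the
following theorem.

\begin{theorem}
\label{triangletheorem}
For every $n\ge 23$ there is a set of $n$ points in general position whose graph
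$6$-TD contains no bottleneck Hamiltonian cycle.
\end{theorem}

We describe a point by its barycentric coordinates $(X,Y,Z)$ with respect to
$C$, scaled so that $X+Y+Z=100$. The homothets of $C$ are the sets
$\{X\ge\alpha,\ Y\ge\beta,\ Z\ge\gamma\}$ with $\alpha+\beta+\gamma<100$. The
smallest homothet $t(v,w)$ containing two points $v$ and $w$ is obtained by
taking for $\alpha,\beta,\gamma$ the coordinatewise minima of $v$ and $w$. It is
contained in every homothet that contains $v$ and $w$. Hence the Delaunay and
Gabriel graphs coincide, and $vw$ is an edge of $k$-TD if and only if $t(v,w)$
has at most $k$ points of $P$ in its interior. The three coordinate differences
of $v$ and $w$ sum to zero, so
\[
d(v,w):=100\,\|v-w\|=\max\{|X_v-X_w|,\ |Y_v-Y_w|,\ |Z_v-Z_w|\}.
\]
We measure lengths by $d$ in this section.

The theorem will follow once we have a point set $P$ with two points $a$ and $b$
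such that:
\begin{enumerate}
\item the triangle $t(a,b)$ has seven points of $P$ in its interior, and
\item $P$ has a Hamiltonian cycle with edges of length at most $100$, while every
Hamiltonian cycle that avoids $ab$ has an edge of length at least $101$.
\end{enumerate}
Like the example of Biniaz et al.~\cite{bms} for $5$-TD, our construction
surrounds $t(a,b)$ with a ring of mutually distant points and joins two of them
by a path that runs outside the ring. In our example two of the ring points are
allowed to be close to $a$. The edge $ab$ is then forced because, without it,
the cycle would close before visiting every point.

\subsection{The Point Set}
\label{pointset}

Let $P$ consist of the following $23$ points.
\[
\begin{array}{lll}
a=(100,0,0) & b=(0,50,50) & \\[4pt]
u_1=(1,98,1) & l_1=(-97,151,46) & c_1=(263,-14,-149)\\
u_2=(2,96,2) & l_2=(-39,194,-55) & c_2=(300,-100,-100)\\
u_3=(3,94,3) & l_3=(62,135,-97) & c_3=(300,-200,0)\\
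u_4=(64,35,1) & p=(163,36,-99) & c_4=(200,-200,100)\\
u_5=(1,1,98) & r_1=(-97,46,151) & c_5=(100,-200,200)\\
u_6=(2,2,96) & r_2=(-39,-55,194) & c_6=(0,-155,255)\\
u_7=(64,1,35) & r_3=(62,-97,135) & \\
 & q=(163,-99,36) &
\end{array}
\]
Put $U=\{u_1,\dots,u_7\}$. We have $t(a,b)=\{X\ge0,\ Y\ge0,\ Z\ge0\}$, and all of
$U$ lies in its interior. Exchanging the coordinates $Y$ and $Z$ fixes $a$ and
$b$, and it exchanges $l_i$ with $r_i$ and $p$ with $q$.

Let $G$ be the graph on $P$ in which two points are adjacent if their distance
is less than $101$.

\begin{lemma}
\label{distances}
The set $P$ has the following properties.
\begin{itemize}
\item[(i)] Every edge of the Hamiltonian cycle
\[
H_0:\ b,u_1,l_1,u_2,l_2,u_3,l_3,u_4,p,c_1,\dots,c_6,r_2,u_5,r_1,u_6,r_3,u_7,q,a,b
\]
has length at most $100$.
\item[(ii)] The only edges of $G$ among the points
$a,b,p,q,l_1,l_2,l_3,r_1,r_2,r_3$ are $ab$, $ap$, and $aq$.
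\item[(iii)] No point $c_i$ has a neighbor in $G$ outside
$\{p,r_2,c_1,\dots,c_6\}$.
\item[(iv)] No point of $\{r_1,r_2,r_3,q\}$ is adjacent in $G$ to a point of
$\{u_1,u_2,u_3,u_4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the order listed, the edges of $H_0$ have lengths
\begin{gather*}
49,\ 98,\ 99,\ 98,\ 100,\ 100,\ 100,\ 100,\ 100,\ 86,\ 100,\ 100,\\
100,\ 100,\ 100,\ 96,\ 98,\ 99,\ 99,\ 100,\ 100,\ 99,\ 100.
\end{gather*}

(ii) The $X$-coordinates are $-97$ for $l_1$ and $r_1$, $-39$ for $l_2$ and
$r_2$, $0$ for $b$, $62$ for $l_3$ and $r_3$, $100$ for $a$, and $163$ for $p$
and $q$. Apart from $ab$, $ap$, and $aq$, and up to exchanging $Y$ and $Z$, the
pairs whose $X$-coordinates differ by less than $101$ are the following. Each of
them differs by at least $101$ in another coordinate.
\[
\begin{array}{c|cccccccccc}
\text{pair} & l_1l_2 & bl_1 & bl_2 & bl_3 & al_3 & l_1r_1 & l_1r_2 & l_2r_2 & l_3r_3 & pq\\ \hline
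\text{coordinate} & Z & Y & Y & Z & Y & Y & Y & Y & Y & Y\\
\text{difference} & 101 & 101 & 144 & 147 & 135 & 105 & 206 & 249 & 232 & 135
\end{array}
\]

(iii) Every point outside $\{p,r_2,c_1,\dots,c_6\}$ satisfies $X\le163$,
$Y\ge-99$, and $Z\le151$. The points $c_2$ and $c_3$ have $X=300$, the points
$c_4$ and $c_5$ have $Y=-200$, and $c_6$ has $Z=255$. This proves the claim for
$c_2,\dots,c_6$. The point $c_1$ has $X=263$, whereas all the outside points
except $q$ have $X\le100$. Finally, $c_1$ and $q$ differ by $185$ in $Z$.

(iv) The points $u_1,\dots,u_4$ satisfy $Y\ge35$ and $Z\le3$. Each $r_i$ has
$Z\ge135$, and $q$ has $Y=-99$.
\end{proof}

\subsection{The Forced Edge}
\label{forced}

\begin{lemma}
\label{forcededge}
Every Hamiltonian cycle of $G$ contains the edge $ab$.
\end{lemma}

\begin{proof}
Suppose that $H$ is a Hamiltonian cycle of $G-ab$. By parts (i), (ii), and (iii)
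of Lemma~\ref{distances}, deleting $U$ from $G-ab$ leaves exactly seven
components:
\[
\{b\},\quad\{l_1\},\quad\{l_2\},\quad\{l_3\},\quad\{r_1\},\quad\{r_3\},\quad
W=\{q,a,p,c_1,\dots,c_6,r_2\}.
\]
Deleting the seven points of $U$ from $H$ leaves at most seven paths. Therefore
each component is spanned by a single subpath of $H$, and the two edges of $H$
that leave this subpath go to $U$.

Consider the subpath that spans $W$. Within $W$, the only neighbor of $q$ is
$a$, and the only neighbors of $a$ are $q$ and $p$. So the subpath begins with
$q,a,p$, and it ends at one of $c_1,\dots,c_6,r_2$. By part (iii), no $c_i$ has
a neighbor in $U$. Hence it ends at $r_2$.

It follows that exactly six edges of $H$ leave the set $W\cup\{r_1,r_3\}$: one
at $q$, one at $r_2$, two at $r_1$, and two at $r_3$. All six go to $U$, and by
part (iv) they end in $\{u_5,u_6,u_7\}$. They thus account for both edges of $H$
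at each of these three points. No edge of $H$ can then leave
\[
W\cup\{r_1,r_3,u_5,u_6,u_7\}.
\]
This set does not contain $b$, which contradicts the assumption that $H$ is a
Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangletheorem}]
For $n>23$, add $n-23$ points in the interior of the segment $c_4c_5$, and
insert them in $H_0$ in their order along the segment. They have $Y=-200$, so
Lemmas~\ref{distances} and~\ref{forcededge} hold with the same proofs when the
new points are counted among the $c_i$.

Now move the points into general position, changing every coordinate by less
than $1/4$. Every distance changes by less than $1/2$. The edges of $H_0$ are
then shorter than $100.5$, while all pairs that are not edges of $G$ are at
distance greater than $100.5$. Thus every bottleneck Hamiltonian cycle lies in
$G$, and by Lemma~\ref{forcededge} it contains $ab$.

After the perturbation, the three coordinatewise minima of $a$ and $b$ are less
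than $1/4$, and all coordinates of the points of $U$ exceed $3/4$. So $t(a,b)$
still has the seven points of $U$ in its interior, and $ab$ is not an edge of
$6$-TD.
\end{proof}

Biniaz et al.~\cite{bms} proved that, for every point set in general position,
$7$-TD contains a bottleneck Hamiltonian cycle. We conclude:

\begin{corollary}
The graph $k$-TD contains a bottleneck Hamiltonian cycle for every point set in
general position if and only if $k\ge7$.
\end{corollary}

\subsection{The Graph of Order One}
\label{orderone}

It is known that $0$-TD need not be biconnected, whereas $1$-TD always
is~\cite{bms}. Nevertheless, $1$-TD can fail to be Hamiltonian.

\begin{proposition}
\label{onetd}
For every $n\ge5$ there is a set of $n$ points in general position whose graph
$1$-TD has no Hamiltonian cycle.
\end{proposition}

\begin{proof}
Take two points $g_1,g_2$ in the interior of $C$. Place three non-empty groups
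of points, $n-2$ points in total, near the three vertices of $C$. The smallest
homothet containing two vertices of $C$ is $C$ itself. Hence, if the groups are
close enough to the vertices, then $t(v,w)$ has $g_1$ and $g_2$ in its interior
whenever $v$ and $w$ belong to different groups. Deleting $g_1$ and $g_2$ from
$1$-TD leaves at least three components, which is impossible in a Hamiltonian
graph. All the points can be chosen in general position.
\end{proof}

\section{Bottleneck Hamiltonian Cycles for Arbitrary Convex Shapes}
\label{general}

We now let $C$ be any convex shape, and we return to the norm $\|\cdot\|$ of
Section~\ref{background}. No general position assumption is needed in this
section.

\begin{theorem}
\label{generaltheorem}
For every convex shape $C$ and every set $P$ of at least three points, the
order-$14$ Gabriel graph of $P$ contains a bottleneck Hamiltonian cycle.
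\end{theorem}

For a point $e$, let $\tau(e)=\min_{c\in C}\|e-c\|$ be its distance from $C$.
Call a sequence of points $e_0,\dots,e_m$ \emph{scattered} if
\begin{equation}
\label{scattered}
\|e_i-e_j\|\ \ge\ \max\{1,\tau(e_i),\tau(e_j)\}\qquad\text{for all } i\ne j.
\end{equation}
We will see that if an edge of a suitably chosen cycle has $m$ points inside a
smallest homothet, then there is a scattered sequence of $m+1$ points. The
theorem then follows from the next lemma and an approximation argument.

\begin{lemma}
\label{packing}
If $C$ is smooth and strictly convex, then a scattered sequence has at most $15$
points.
\end{lemma}

We prove the lemma in two steps. The first moves the points into a bounded
region, and the second compares areas.

\subsection{The Projection Step}
\label{projection}

Assume that $C$ is smooth and strictly convex. Then so is $B$. For a direction
$\nu$, let $c(\nu)$ and $b(\nu)$ be the unique boundary points of $C$ and $B$
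with outer normal $\nu$. For $\tau>0$, the boundary of $C+\tau B$ consists of
the points $c(\nu)+\tau b(\nu)$.

\begin{proposition}
\label{monotone}
For any two directions $\nu$ and $\nu'$, the function
\[
g(s)=\bigl\|\,s\,(c(\nu)-c(\nu'))+b(\nu)-b(\nu')\,\bigr\|
\]
is non-decreasing for $s\ge0$.
\end{proposition}

\begin{proof}
If $\nu=\nu'$, then $g$ is zero. Otherwise put $\Delta c=c(\nu)-c(\nu')$ and
$\Delta b=b(\nu)-b(\nu')$. Since $B$ is smooth, $\Delta b\neq0$. Let $\mu$ be the
outer normal of $B$ at the point $w=\Delta b/\|\Delta b\|$, scaled so that
$\mu\cdot w=1$. Then $\mu\cdot v\le\|v\|$ for every vector $v$.

We claim that $\mu=\alpha\nu-\beta\nu'$ for some $\alpha,\beta\ge0$. The point
$w$ is a positive combination of $b(\nu)$ and $-b(\nu')$. By the symmetry of
$B$, these are the boundary points with normals $\nu$ and $-\nu'$. If they
coincide, then $\mu$ is a positive multiple of $\nu$. Otherwise they are
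linearly independent, and $w$ lies on the boundary arc between them that
subtends an angle less than $\pi$ at the origin. As a point moves along the
boundary from $b(\nu)$ to $-b(\nu)$, its normal turns strictly monotonically
through an angle of exactly $\pi$. Along our arc, the normal therefore turns
from $\nu$ to $-\nu'$ through an angle less than $\pi$. This proves the claim.

The point $c(\nu)$ maximizes the inner product with $\nu$ over $C$, and
$c(\nu')$ maximizes the inner product with $\nu'$. Hence $\nu\cdot\Delta c\ge0$
and $\nu'\cdot\Delta c\le0$, and the claim gives $\mu\cdot\Delta c\ge0$. For
$s\ge0$ we obtain
\[
g(s)\ \ge\ \mu\cdot(s\,\Delta c+\Delta b)\ \ge\ \mu\cdot\Delta b\ =\ g(0).
\]
A convex function on $[0,\infty)$ that attains its minimum at $0$ is
non-decreasing.
\end{proof}

We now define the projection. If $\tau(e)\le1$, put $f(e)=e$. If $\tau(e)>1$,
then $e$ lies on the boundary of $C+\tau(e)B$, so $e=c(\nu)+\tau(e)\,b(\nu)$ for
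some direction $\nu$. In this case put $f(e)=c(\nu)+b(\nu)$. In both cases
$f(e)\in C+B$.

The map $f$ plays the role of the radial projection used in the Euclidean
proofs~\cite{abellanas,kaiser} and, for general norms, by F\"uredi and
Loeb~\cite{furedi}. It differs from that projection in that it does not require
a center of symmetry.

\begin{proposition}
\label{project}
If $\|e-e'\|\ge\max\{1,\tau(e),\tau(e')\}$, then $\|f(e)-f(e')\|\ge1$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(e)$ and $\tau'=\tau(e')$, and assume that $\tau\ge\tau'$. If
$\tau\le1$, neither point moves. If $\tau'\le1<\tau$, only $e$ moves, and it
moves by $\tau-1$. Then
\[
\|f(e)-f(e')\|\ \ge\ \|e-e'\|-(\tau-1)\ \ge\ 1 .
\]

Suppose finally that $\tau'>1$, and write $e=c(\nu)+\tau b(\nu)$ and
$e'=c(\nu')+\tau' b(\nu')$. The point $e''=c(\nu)+\tau'b(\nu)$ is at distance
$\tau-\tau'$ from $e$. Therefore
\[
\|e''-e'\|\ \ge\ \tau-(\tau-\tau')\ =\ \tau'.
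\]
In the notation of Proposition~\ref{monotone}, the left-hand side equals
$\tau' g(1/\tau')$. Hence $g(1/\tau')\ge1$, and
\[
\|f(e)-f(e')\|\ =\ g(1)\ \ge\ g(1/\tau')\ \ge\ 1. \qedhere
\]
\end{proof}

\subsection{The Packing Step}
\label{packingstep}

\begin{proof}[Proof of Lemma~\ref{packing}]
Let $e_0,\dots,e_m$ be scattered. By Proposition~\ref{project}, the sets
$K_i=f(e_i)+\frac12B$ have pairwise disjoint interiors. They all lie in
$C+\frac32B$, and each has area $\frac14\area(B)$.

Since $B=-B$, fact (F1) gives $V(C,B)=V(-C,B)$. These two numbers add up to
$V(B,B)=\area(B)$, so each equals $\frac12\area(B)$. By (F1) and (F2),
\[
\area\bigl(C+\tfrac32B\bigr)
=\area(C)+\tfrac32\area(B)+\tfrac94\area(B)\ \le\ 4\area(B).
\]
It follows that $m+1\le16$.

Suppose that $m+1=16$. Then the closed sets $K_i$ cover $C+\frac32B$ up to a set
of area zero, and hence cover it entirely. They are strictly convex and have
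disjoint interiors, so any two of them share at most one point. Removing these
finitely many common points splits $C+\frac32B$ into $16$ disjoint, non-empty,
relatively closed sets. This is impossible, because a convex shape remains
connected when finitely many points are removed. Therefore $m+1\le15$.
\end{proof}

\subsection{The Exchange Step}
\label{exchange}

List the edge lengths of each Hamiltonian cycle of $P$ in non-increasing order,
and call a cycle \emph{minimal} if its list is lexicographically smallest. A
minimal cycle is a bottleneck Hamiltonian cycle. One cannot obtain another
Hamiltonian cycle from it by replacing some of its edges with edges that are all
shorter than the longest edge removed. The following lemma is the exchange
argument of~\cite{chang,abellanas,kaiser,bms,bcss}, and we include its proof for
completeness.

\begin{lemma}
\label{exchangelemma}
Let $xy$ be an edge of a minimal cycle $H$, and let $D$ be a smallest homothet
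containing $x$ and $y$. If $D$ has $m$ points of $P$ in its interior, then there
is a scattered sequence of $m+1$ points.
\end{lemma}

\begin{proof}
Scale and translate $P$ so that $D=C$ and $\|x-y\|=1$. Traverse the path $H-xy$
from $y$ to $x$. Let $u_1,\dots,u_m$ be the points interior to $C$ in the order
in which they appear, and let $s_i$ be the predecessor of $u_i$. By
Observation~\ref{size}, $\|x-u_i\|<1$ and $\|y-u_i\|<1$ for every $i$.

We first claim that
\begin{equation}
\label{twoopt}
\|x-s_i\|\ \ge\ \max\{1,\|s_i-u_i\|\}\qquad\text{for every } i.
\end{equation}
This is clear if $s_i=y$. Otherwise, replacing the edges $xy$ and $s_iu_i$ with
$xs_i$ and $yu_i$ gives a Hamiltonian cycle. If~\eqref{twoopt} failed, both new
edges would be shorter than the longer of the two removed edges, contradicting
the minimality of $H$.

Next we claim that
\begin{equation}
\label{threeopt}
\|s_i-s_j\|\ \ge\ \max\{1,\|s_i-u_i\|,\|s_j-u_j\|\}\qquad\text{for } i<j.
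\end{equation}
Removing $xy$, $s_iu_i$, and $s_ju_j$ from $H$ leaves three paths, some of which
may be single points. They run from $y$ to $s_i$, from $u_i$ to $s_j$, and from
$u_j$ to $x$. The edges $s_is_j$, $u_ix$, and $u_jy$ join them into a
Hamiltonian cycle. If~\eqref{threeopt} failed, all three new edges would be
shorter than the longest removed edge, again a contradiction.

We have $\tau(x)=0$, and $\tau(s_i)\le\|s_i-u_i\|$ because $u_i\in C$. By
\eqref{twoopt} and \eqref{threeopt}, the sequence $x,s_1,\dots,s_m$
satisfies~\eqref{scattered}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generaltheorem}]
If $C$ is smooth and strictly convex, Lemmas~\ref{packing}
and~\ref{exchangelemma} show that every edge of a minimal cycle belongs to the
order-$14$ Gabriel graph.

For arbitrary $C$, use (F3) to choose smooth strictly convex shapes $C_j$
converging to $C$, and let $H_j$ be a minimal cycle with respect to $C_j$. There
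are only finitely many cycles on $P$, so after passing to a subsequence we may
assume that all the $H_j$ equal one cycle $H$. The lengths defined by $C_j$
converge to those defined by $C$. Hence $H$ is a bottleneck Hamiltonian cycle
with respect to $C$.

Let $xy$ be an edge of $H$, and let $D_j$ be a smallest homothet of $C_j$
containing $x$ and $y$. Each $D_j$ has at most $14$ points of $P$ in its
interior. The sizes of the $D_j$ converge to $\|x-y\|$, and each $D_j$ contains
$x$. So a subsequence of them converges to a homothet $D$ of $C$ that has size
$\|x-y\|$ and contains $x$ and $y$. By Observation~\ref{size}, $D$ is a smallest
such homothet. Because the sets are convex, a point interior to $D$ is interior
to all sufficiently late members of this subsequence. Thus $D$ has at most $14$
points of $P$ in its interior, and $xy$ is an edge of the order-$14$ Gabriel
graph.
\end{proof}

Since the Gabriel graph is a subgraph of the Delaunay graph of the same order,
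we obtain:

\begin{corollary}
For every convex shape, every $k\ge14$, and every set of at least three points,
the order-$k$ Gabriel and Delaunay graphs are Hamiltonian.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{abellanas}
M.~Abellanas, P.~Bose, J.~Garc\'{\i}a, F.~Hurtado, C.~M. Nicol\'as, and P.~Ramos.
\newblock On structural and graph theoretic properties of higher order Delaunay graphs.
\newblock {\em International Journal of Computational Geometry \& Applications},
  19(6):595--615, 2009.

\bibitem{bms}
A.~Biniaz, A.~Maheshwari, and M.~Smid.
\newblock Higher-order triangular-distance Delaunay graphs: Graph-theoretical properties.
\newblock {\em Computational Geometry: Theory and Applications}, 48(9):646--660, 2015.
\newblock arXiv:1409.5466.

\bibitem{bcss}
P.~Bose, P.~Cano, M.~Saumell, and R.~I. Silveira.
\newblock Hamiltonicity for convex shape Delaunay and Gabriel graphs.
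\newblock {\em Computational Geometry: Theory and Applications}, 89:101629, 2020.

\bibitem{chang}
M.-S. Chang, C.~Y. Tang, and R.~C.~T. Lee.
\newblock 20-relative neighborhood graphs are Hamiltonian.
\newblock {\em Journal of Graph Theory}, 15(5):543--557, 1991.

\bibitem{chew}
L.~P. Chew.
\newblock There are planar graphs almost as good as the complete graph.
\newblock {\em Journal of Computer and System Sciences}, 39(2):205--219, 1989.

\bibitem{dillencourt}
M.~B. Dillencourt.
\newblock A non-Hamiltonian, nondegenerate Delaunay triangulation.
\newblock {\em Information Processing Letters}, 25(3):149--151, 1987.

\bibitem{furedi}
Z.~F\"uredi and P.~A. Loeb.
\newblock On the best constant for the Besicovitch covering theorem.
\newblock {\em Proceedings of the American Mathematical Society},
  121(4):1063--1073, 1994.

\bibitem{kaiser}
T.~Kaiser, M.~Saumell, and N.~Van Cleemput.
\newblock 10-Gabriel graphs are Hamiltonian.
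\newblock {\em Information Processing Letters}, 115(11):877--881, 2015.

\bibitem{schneider}
R.~Schneider.
\newblock {\em Convex Bodies: The Brunn--Minkowski Theory}.
\newblock Cambridge University Press, second edition, 2014.

\end{thebibliography}

\end{document}
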